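\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{mproof}{\begin{trivlist}\item[]{\em Proof: }}{\hfill$\Box$\end{trivlist}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\begin{center}
{\Large\bf ON THE C*-ENVELOPES OF ISOMORPHIC\\[4pt] LIMIT ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT}

Let $C$ and $C'$ be simple unital AF C*-algebras, let $S$ be the set of primes $p$ for which both absorb the UHF algebra $M_{p^\infty}$, and let $d$ be the greatest common divisor of the numbers $p-1$, $p\in S$. It is shown that $C$ and $C'$ are the C*-envelopes of two algebraically isomorphic limit algebras if and only if either $S$ is empty and $C\cong C'$, or $S$ is nonempty and the $K_0$ groups, with their unit classes, agree modulo $d$. For simple envelopes this determines exactly how much of Power's conjecture on the invariance of the C*-envelope is true. For AF algebras which absorb $M_{2^\infty}$, simple or not, the ideal lattice is the only invariant.

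\section{Introduction}

In [P1] Power computed the isometric outer automorphism groups of the alternation algebras, and left open whether automorphisms which are not isometric contribute anything further. Behind this lies a general question: how much of the self-adjoint structure around a limit algebra is determined by its multiplication? Power conjectured [P2, Notes to Chapter 8] that the C*-envelope is determined. For C*-algebras this is a theorem of Gardner [G]. Donsig, Hudson and Katsoulis [DHK] proved that isomorphisms of limit algebras are automatically continuous, and combined this with [P2, Theorem 8.3] to obtain the conjecture for limits of finite-dimensional nest algebras. Donsig and Pitts [DP] proved it for triangular limit algebras, and Pitts [Pi] showed that isometric isomorphisms always extend to the envelopes. In this paper we allow arbitrary limit algebras and find all the pairs of simple envelopes which can occur.

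A {\em limit algebra} is a closed subalgebra $A$ of a unital AF C*-algebra $C$ which contains a canonical masa $D$ and generates $C$. Equivalently, $A$ is a direct limit of digraph algebras under unital regular star-extendible embeddings. The algebra $C$ is the C*-envelope of $A$. Call two unital AF algebras {\em related} if they are the envelopes of limit algebras which are isomorphic as complex algebras. By Elliott's theorem [E], $C\cong C\otimes M_{p^\infty}$ if and only if $K_0(C)$ is $p$-divisible.

\begin{theorem}
Let $C$ and $C'$ be simple unital AF algebras. Let $S$ be the set of primes $p$ such that $K_0(C)$ and $K_0(C')$ are both $p$-divisible, and let $d=\gcd\{p-1:p\in S\}$.

{\rm(i)} If $S$ is empty, then $C$ and $C'$ are related if and only if $C\cong C'$.

{\rm(ii)} If $S$ is nonempty, then $C$ and $C'$ are related if and only if there is a group isomorphism
\[
K_0(C)/dK_0(C)\to K_0(C')/dK_0(C')
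\]
which carries $[1]$ to $[1]$.
\end{theorem}

Simplicity of the envelope is itself an invariant (Lemma 1). So the conjecture holds for every limit algebra whose envelope is simple and absorbs no $M_{p^\infty}$, for instance when the envelope is simple with finitely generated $K_0$ group. In case (ii), by contrast, the order on $K_0$ and the traces are lost altogether. Among UHF algebras, $M_{3^\infty}$ is related to $M_{15^\infty}$, but to neither $M_{2^\infty}$ nor $M_2\otimes M_{3^\infty}$.

The major step is necessity. Given an isomorphism $\theta$ and a matrix unit $e$, we split $\theta(e)$ into finite rectangular blocks in almost every orbit representation of $C'$. An indecomposable block of size $a\times b$ forces $K_0(C')$ to be divisible by $ab$, and a homogeneity argument shows that the primes occurring in $a/b$ divide $K_0(C)$ as well. The analytic tools are Johnson's theorem on approximate homomorphisms [J] and the Fuglede--Kadison determinant [FK], used in the spirit of Arveson's Jensen inequality [A].

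Sufficiency rests on the following construction, which uses a shift of the kind introduced by Powers [Pw], the basic construction of Jones [Jo], and the Pimsner--Popa inequality [PP]. Let $U=M_p\otimes M_p\otimes\cdots$, with diagonal masa $D$. Let $x_k$ and $z_k$ be the cyclic shift and a diagonal unitary in the $k$th factor, of order $p$, with $x_kz_k=\omega z_kx_k$, where $\omega=e^{2\pi i/p}$. Put
\[
u_0=x_1,\qquad u_{2k-1}=z_k,\qquad u_{2k}=x_k^{-1}x_{k+1}\qquad(k\ge1).
\]
Then $u_k^p=1$, $u_ku_{k+1}=\omega u_{k+1}u_k$, and all other pairs commute. A dimension count shows that these relations on $u_0,\dots,u_{2n-1}$ present $M_{p^n}$. Hence $\sigma(u_k)=u_{k+1}$ defines an injective endomorphism of $U$, and $\sigma(U)\supseteq D$. The projection $j=p^{-1}\sum_{k=1}^p u_0^k$ has rank one in the first factor and commutes with $\sigma^2(U)$. Consider
\[
\Gamma_p=\begin{pmatrix}\sigma(U)&U\\0&U\end{pmatrix},\qquad
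\Gamma_p'=\begin{pmatrix}jUj&jU\\0&\sigma(U)\end{pmatrix}.
\]
These are limit algebras, with envelopes $M_2(U)$ and $(j\oplus1)M_2(U)(j\oplus1)\cong M_{p+1}(U)$. The masas are $D\oplus D$ and $(j\otimes D_{\ge2})\oplus D$, where $D_{\ge2}$ is the diagonal of the factors after the first.

The average $P$ of the maps $\mathrm{Ad}\,u_0^k$ carries $\sigma(U)$ onto $\sigma^2(U)$, and $jbj=jP(b)$. As $\sigma^2(U)$ is simple, for $b\in\sigma(U)$ we have
\begin{equation}
\|jb\|^2=\|jP(bb^*)\|=\|P(bb^*)\|\ge p^{-1}\|b\|^2 ,
\end{equation}
and the same holds for matrices over $\sigma(U)$. Since $ju_0=j$, it follows that $jU=j\sigma(U)$ and $jUj=j\sigma^2(U)$. Therefore
\begin{equation}
\begin{pmatrix}a&b\\0&c\end{pmatrix}\mapsto
\begin{pmatrix}j\sigma(a)&j\sigma(b)\\0&\sigma(c)\end{pmatrix}
\end{equation}
is an isomorphism of $\Gamma_p$ onto $\Gamma_p'$. It changes the relative size of the two corners by the factor $p$. In Section 3 we place copies of it along the edges of trees, and so change the multiplicities of a Bratteli diagram.

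\section{Proof of Theorem 1: necessity}

Let $\theta:A\to A'$ be an isomorphism of limit algebras. It is bicontinuous, by [DHK, Theorem 1.4]. Write $\Delta=A\cap A^*$. Fix finite-dimensional C*-algebras $C_1\subseteq C_2\subseteq\cdots$ with dense union in $C$, and matrix units for them, so that each matrix unit of $C_n$ is a sum of matrix units of $C_{n+1}$ and the diagonal ones span $D_n=D\cap C_n$. A prime symbol always indicates the corresponding object for $A'$, never a commutant.

Every closed $D$-bimodule in $C$ is the closed span of the matrix units it contains [P2, Chapter 4]. So we may assume that $A_n=A\cap C_n$ generates $C_n$. An idempotent of $A$ is similar to one in some $A_n$, and hence is similar in $A$ to a projection of $D$. The bidual of a subspace of $C$ is identified with its weak* closure in $C^{**}$.

\begin{lemma}
The map $I\mapsto I\cap A$ is an order isomorphism from the closed ideals of $C$ onto the closed ideals of $A$ which have an approximate identity. Thus related algebras have isomorphic ideal lattices.
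\end{lemma}

\begin{mproof}
A closed ideal $I$ of $C$ is generated by $I\cap D$, and the projections of $I\cap D$ form an approximate identity for $I\cap A$. It remains to prove surjectivity.

Let $J$ be a closed ideal of $A$ with an approximate identity, let $e\in J$ be a matrix unit, and put $s=e^*e$. Choose $a\in J$ with $\|ea-e\|<1$. Then $\|sas-s\|<1$, and so $s\in J$. Likewise $ee^*\in J$. It follows that $J\cap D_n$ is invariant under conjugation by the matrix units of $A_n$ and their adjoints. So it is the diagonal of an ideal $I_n$ of $C_n$, with $I_n\cap A_n=J\cap A_n$ and $I_{n+1}\cap C_n=I_n$. The closed union $I$ satisfies $I\cap A=J$.
\end{mproof}

There need not be an expectation of $A$ onto $\Delta$, but there is a substitute in the bidual.

\begin{lemma}
Let $N$ be a C*-algebra with $D\subseteq N\subseteq C$. There is a normal conditional expectation $E_N:C^{**}\to N^{**}$ such that, for each matrix unit $v$,
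\[
E_N(v)=v\cdot\sup\{q: q\in D \mbox{ a projection},\ vq\in N\}.
\]
It maps $X^{**}$ into $(X\cap N)^{**}$ for each closed $D$-bimodule $X\subseteq C$. If $T\subseteq C$ is a closed algebra with $T\cap T^*=N$, then $E_N$ is multiplicative on $T^{**}$, and $a-E_N(a)$ is nilpotent for every $a\in\bigcup_k(T\cap C_k)$.
\end{lemma}

\begin{mproof}
Let $E_{N,n}:C_n\to N\cap C_n$ be the expectation which deletes the matrix units outside $N$. For large $n$ we have $E_{N,n}(v)=vq_n$, where $q_n$ is the largest projection of $D_n$ with $vq_n\in N$. The $q_n$ increase. So $E_{N,n}(c)$ converges strongly in $C^{**}$ for $c\in\bigcup C_k$, and the normal extension of the limit is the required expectation. If $v\in X$ then $vq_n\in X\cap N$, which gives the second assertion.

On $T\cap C_n$ the map $E_{N,n}$ is a homomorphism whose kernel is the radical. Multiplicativity passes to the strong limit, and then to $T^{**}$ by separate weak* continuity. If $a\in T\cap C_k$ and $n\ge k$, then $a-E_{N,n}(a)$ is a nilpotent element of the span of $C_kD_n$. This span is a direct sum of matrix algebras of size at most $l=\dim D_k$. So $(a-E_{N,n}(a))^l=0$, and we let $n\to\infty$.
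\end{mproof}

The formula shows that $E_NE_{N_1}=E_N$ when $N\subseteq N_1$. It also shows that the construction is compatible with cutting down by projections of $D$ and with conjugation by matrix units.

Write $D'=C(Y)$, and identify clopen subsets of $Y$ with projections. Homomorphisms of $C(Y)$ will be bounded but need not be unital. A {\em tracial algebra} means a von Neumann algebra with a faithful normal tracial state. We use two known facts.

First, a bounded homomorphism of an AF C*-algebra into a von Neumann algebra $\cM$ is similar, by an element of $\cM$, to a $*$-homomorphism. (Average over a locally finite group of unitaries with dense span.)

Second, let $\mathcal W$ be a weak* closed operator algebra and let $K,\varepsilon>0$. As $C(Y)$ is amenable, [J, Theorem 3.1] gives $\delta>0$ with the following property. Every linear map $\alpha:C(Y)\to\mathcal W$ with $\|\alpha\|\le K$ and $\|\alpha(\phi\psi)-\alpha(\phi)\alpha(\psi)\|\le\delta\|\phi\|\|\psi\|$ is within $\varepsilon$ of a homomorphism into $\mathcal W$.

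\begin{lemma}
{\rm(i)} Let $\alpha,\beta$ be homomorphisms of norm at most $K$ from $C(Y)$ into a unital weak* closed operator algebra. If $\|\alpha-\beta\|$ is small enough, in terms of $K$, then they are similar in that algebra.

{\rm(ii)} Let $T$ and $N$ be as in Lemma 2, let $\alpha:C(Y)\to T^{**}$ be a homomorphism, and let $\pi$ be a weak* continuous homomorphism, not necessarily unital, of $T^{**}$ into a tracial algebra $\cM$. Then $\pi\alpha$ and $\pi E_N\alpha$ are similar in $\cM$.
\end{lemma}

\begin{mproof}
In case (ii) put $\beta=E_N\alpha$. Adding an isolated point to $Y$, we may suppose that $\alpha$ and $\beta$ are unital. For a finite clopen partition of $Y$, the sum $\sum_V\beta(V)\alpha(V)$ is the average of $\beta(u)\alpha(u)$ over the functions $u=\sum_V\pm V$. Let $x$ be a weak* cluster point of these sums as the partition is refined. Then $x\alpha(\phi)=\beta(\phi)x$ for all $\phi$, and $\|x-1\|\le\|\alpha\|\|\alpha-\beta\|$. This proves (i).

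In case (ii) we have $E_N(x)=1$. The element $w=1+\pi(x-E_N(x))$ intertwines $\pi\alpha$ and $\pi\beta$. By Lemma 2, Goldstine's theorem and convexity, $w$ is the strong* limit of a bounded net of elements $1+n$ with $n$ nilpotent. These have Fuglede--Kadison determinant $1$. The determinant
\[
\det w=\inf_{\varepsilon>0}\exp\left(\tfrac12\tau(\log(w^*w+\varepsilon))\right)
\]
is upper semicontinuous along such nets. Hence $\det w\ge1$, and $w$ is injective. After similarities, $\pi\alpha$ and $\pi\beta$ become $*$-homomorphisms with an injective intertwiner in $\cM$. Its polar part also intertwines them, and is unitary because $\cM$ is finite.
\end{mproof}

Fix an off-diagonal matrix unit $e\in A$, and put
\[
r=ee^*,\qquad s=e^*e,\qquad \Delta_e=\Delta\cap e^*\Delta e .
\]
Let $E=E_\Delta$. Let $\Phi$ be the expectation given by Lemma 2 for $sD\subseteq\Delta_e\subseteq sCs$, and let $\Phi_k$ denote its finite stages.

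A {\em $(K,\delta)$-summand} of $e$ consists of a matrix summand $Q$ of some $C'_m$ and idempotents $t_r,t_s\in A'\cap Q$, of norm at most $K$ and not both zero, such that $\theta(e),\theta(r),\theta(s)$ lie within $\delta$ of $C'_m$ and the elements
\begin{equation}
t_r-\theta(r)t_r\theta(r),\qquad t_s-\theta(s)t_s\theta(s),\qquad t_r\theta(e)-\theta(e)t_s
\end{equation}
have norm less than $\delta$. Its {\em size} is the pair $(a,b)$ of ranks of $t_r$ and $t_s$ in $Q$. We call $(a,b)$ a {\em type} of $e$ if, for some $K$, there are $(K,\delta)$-summands of size $(a,b)$ for every $\delta>0$. A type is {\em irreducible} if it is not the sum of two types of $e$. Every type is a sum of irreducible ones.

Given a summand, let $f_{ik}$ be the matrix units of $Q$ and let $Y_Q$ be the support of $f_{11}$. The $*$-homomorphism $\Pi(\phi)=\sum_if_{i1}\phi f_{1i}$ maps $C(Y)$ into $D'$, and its range commutes with $C'_m$. We obtain homomorphisms of $C(Y)$ into $A$,
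\[
\alpha_r(\phi)=\theta^{-1}(t_r\Pi(\phi)),\qquad \alpha_s(\phi)=\theta^{-1}(t_s\Pi(\phi)).
\]
For fixed $K$, write $\approx$ between maps whose difference tends to zero in norm with $\delta$, uniformly over the summands. By (3),
\begin{equation}
\alpha_s\approx s\alpha_ss\approx e^*\alpha_re,\qquad \alpha_r\approx r\alpha_rr\approx e\alpha_se^* .
\end{equation}
The next lemma replaces these approximate relations by exact ones.

\begin{lemma}
Given $K$, there is $\delta>0$ such that each $(K,\delta)$-summand of $e$ admits a homomorphism $\gamma:C(Y)\to\Delta_e^{**}$ with the following properties.

{\rm(i)} $\|\gamma(1)-\Phi(c)\|<1/4$ for some $c\in sCs$.

{\rm(ii)} If $\pi$ is a unital weak* continuous homomorphism of $A^{**}$ into a tracial algebra, then in that algebra $\pi\gamma$ is similar to $\pi\alpha_s$, and $\pi(e\gamma(\cdot)e^*)$ is similar to $\pi\alpha_r$.
\end{lemma}

\begin{mproof}
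The algebra $T_s=\Delta\cap e^*Ae$ lies between $sD$ and $sAs$, and $T_s\cap T_s^*=\Delta_e$. By (4) the homomorphism $E\alpha_s$ is close to the map $E(e^*\alpha_re)$, which takes its values in $T_s^{**}$ by Lemma 2. Johnson's theorem gives a homomorphism $\beta_s:C(Y)\to T_s^{**}$ with $\beta_s\approx E\alpha_s$. Put $\gamma=\Phi\beta_s$. This is a homomorphism and $\gamma\approx\Phi(e^*\alpha_re)$, so (i) holds. Lemma 3 gives successive similarities between
\[
\pi\alpha_s,\qquad \pi E\alpha_s,\qquad \pi\beta_s,\qquad \pi\Phi\beta_s=\pi\gamma .
\]
The same argument applies to $T_r=\Delta\cap eAe^*$, whose self-adjoint part is $e\Delta_ee^*$. It gives a homomorphism $\gamma_r\approx e\Phi(s\alpha_ss)e^*$ with $\pi\gamma_r$ similar to $\pi\alpha_r$. By (4), $\gamma_r\approx e\gamma e^*$. Both take values in $A^{**}$, and they are similar there by Lemma 3(i).
\end{mproof}

For $y\in Y$ let $[y]$ be the orbit of $y$ under the matrix units of $C'$, and let $\pi_y$ be the natural representation of $C'$ on $\ell^2([y])$. Fix a tracial state on $C'$, and let $\nu$ be the corresponding measure on $Y$. The GNS representation is $\int^\oplus\pi_y\,d\nu(y)$, and it generates a tracial algebra $\cM$ of decomposable operators [FM]. Composing it with $\theta$ and extending, we obtain a weak* continuous homomorphism $\pi:A^{**}\to\cM$.

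The $*$-homomorphism $\iota(c)=c+ece^*$ maps $\Delta_e$ into $\Delta$, and its range commutes with $e$, $r$ and $s$. Let $\cN_y$ be the weak* closure of $\pi_y\theta\iota(\Delta_e)$. As $\Delta_e$ is AF, $\cN_y$ is similar to a von Neumann algebra. For an idempotent $g\in\cN_y$ put
\[
g_r=\pi_y\theta(r)g,\qquad g_s=\pi_y\theta(s)g,\qquad \rk g=(\operatorname{rank}g_r,\operatorname{rank}g_s).
\]
Equivalent idempotents of $\cN_y$ have the same value of $\rk$.

Consider a summand of size $(a,b)$ to which Lemma 4 applies. Each value of $\pi\iota\gamma$ is the strong limit of a bounded sequence in $\pi\iota(\Delta_e)$, so its fibres lie in $\cN_y$ almost everywhere. The homomorphism $\pi_y(t_s\Pi(\cdot))$ is given by a spectral measure which has an atom of rank $b$ at each point of $[y]\cap Y_Q$, and no other mass. The same holds for $t_r$, with rank $a$. So Lemma 4(ii) has the following consequence.

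\begin{quote}
$(*)$ For almost every $y$, the fibre of $\pi\iota\gamma$ at $y$ is the strongly convergent sum $\phi\mapsto\sum_{z\in[y]\cap Y_Q}\phi(z)g^z$, where the $g^z$ are idempotents of $\cN_y$ with zero mutual products and $\rk g^z=(a,b)$.
\end{quote}

\begin{lemma}
If $g\in\cN_y$ is a nonzero idempotent of finite rank, then $\rk g$ is a type of $e$.
\end{lemma}

\begin{mproof}
Let $P_m$ be the projection onto $\pi_y(C'_m)\delta_y$, where $\delta_y$ is the basis vector at $y$. These projections increase to $1$, lie in the weak closure of $\pi_y(D')$, and $P_m$ commutes with $\pi_y(C'_m)$. Thus $W_m=P_m\pi_y(A')P_m$ is a finite-dimensional algebra containing $P_mg_rP_m$ and $P_mg_sP_m$. These operators converge in norm to $g_r$ and $g_s$. By functional calculus there are idempotents $g_{r,m},g_{s,m}\in W_m$ with the same limits, and so eventually with the same ranks as $g_r,g_s$.

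Let $Q_0$ be the summand of $C'_m$ which does not annihilate $\delta_y$. Number its matrix units $f_{ik}$ so that $y\in Y_{Q_0}$, and define $\Pi$ from $Q_0$. The algebra $W_m$ is spanned by those $P_m\pi_y(f_{ik})$ for which $f_{ik}\Pi(q)\in A'$ for some clopen neighbourhood $q$ of $y$. Take for $q$ the minimal projection of $D'_n$ at $y$, with $n$ so large that $q$ serves for all these $f_{ik}$. Then $Q_0\Pi(q)$ lies with multiplicity one in a single summand $Q$ of $C'_n$. The map $x\mapsto P_m\pi_y(x)$ is isometric and rank preserving on $Q_0\Pi(q)$, and carries $A'\cap Q_0\Pi(q)$ onto $W_m$.

Let $t_r,t_s$ be the preimages of $g_{r,m},g_{s,m}$. They are bounded independently of $m$. If $\theta(e),\theta(r),\theta(s)$ are replaced in (3) by approximants from $C'_m$, then the three elements lie in $Q_0\Pi(q)$, and their norms can be computed on the range of $P_m$. The corresponding expressions in $g_r,g_s$ vanish. So the norms in (3) tend to zero as $m\to\infty$.
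\end{mproof}

From now on $C$ and $C'$ are simple. In particular every orbit meets every nonempty clopen subset of $Y$.

For large $m$, choose idempotents in $A'_m$ close to $\theta(r)$ and $\theta(s)$. They represent the classes $[\theta(r)]$ and $[\theta(s)]$ in $K_0(C')$. Their components in a summand $Q$ of $C'_m$ either both vanish or form a $(\|\theta\|+1,\delta)$-summand, with $\delta$ as small as we wish. From $(*)$ we obtain:

\begin{quote}
$(**)$ The classes $[\theta(r)],[\theta(s)]$ are represented in some $C'_m$ by idempotents whose pair of ranks in each summand is, for almost every $y$, equal to $\rk g$ for some idempotent $g\in\cN_y$.
\end{quote}

By Lemma 5 each of these pairs is zero or a type. In particular $e$ has an irreducible type.

\begin{lemma}
Let $(a,b)$ be an irreducible type of $e$. There is a nonzero projection $q\le s$ in $D$ such that, for each projection $q_1\le q$ in $D$, there is $\kappa\in K_0(C')$ with
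\[
[\theta(eq_1e^*)]=a\kappa,\qquad [\theta(q_1)]=b\kappa .
\]
Moreover $a,b\ge1$, and $K_0(C')$ is divisible by $a$ and by $b$.
\end{lemma}

\begin{mproof}
Take a summand of size $(a,b)$ to which Lemma 4 applies. By Lemma 5 and irreducibility, the idempotents $g^z$ in $(*)$ are minimal in $\cN_y$. Also $\gamma(1)\neq0$, so $\|\Phi(c)\|>3/4$ in Lemma 4(i). We may take $c$ in $\bigcup sC_ks$, and then $\lambda=\|\Phi_k(c)\|>3/4$ for some $k$ with $c\in C_k$.

By the singular value decomposition in $\Delta_e\cap C_k$, there are a minimal projection $q$ of $D_k$ and contractions $v=qv$ and $w=wq$ in $\Delta_e\cap C_k$ with $v\Phi_k(c)w=\lambda q$. Since $vcw\in qC_kq=\IC q$, we have $vcw=\Phi_k(vcw)=\lambda q$. Hence $v\Phi(c)w=\lambda q$, and $v\gamma(1)w$ is invertible in $q\Delta_e^{**}q$. Thus $q=v_1\gamma(1)w$ for some $v_1\in\Delta_e^{**}$.

For almost every $y$ it follows that $\pi_y\theta\iota(q)=x(\sum_zg^z)x_1$ with $x,x_1\in\cN_y$. If $g$ is a minimal idempotent of $\cN_y$ under $\pi_y\theta\iota(q)$, then $gxg^zx_1g\ne0$ for some $z$. So $g$ is equivalent to $g^z$, and $\rk g=(a,b)$. Consequently $\rk g$ is an integer multiple of $(a,b)$ for every finite rank idempotent $g\in\cN_y$ under $\pi_y\theta\iota(q)$.

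It suffices to treat diagonal matrix units $q_1\le q$. Since $\Delta_{eq_1}=q_1\Delta_eq_1$, the displayed formulae follow on applying $(**)$ to $eq_1$.

The idempotent $\theta(q)$ is similar in $A'$ to a nonzero projection $q'\in D'$. As $C'$ is simple, the subprojections of $q'$ in $D'$ generate $K_0(C')$. Each of them is similar to the image under $\theta$ of an idempotent of $qAq$, and so to some $\theta(q_1)$ with $q_1\le q$ in $D$. Hence $K_0(C')=bK_0(C')$, and $b\neq0$. The same argument with $eqe^*$ deals with $a$.
\end{mproof}

Let $H$ be the multiplicative group of rationals generated by the primes $p$ for which $K_0(C)$ is $p$-divisible. It acts on the torsion-free group $K_0(C)$.

\begin{lemma}
If $(a,b)$ is an irreducible type of $e$, then $a/b\in H$.
\end{lemma}

\begin{mproof}
For an idempotent $q\in A'$ write $\langle q\rangle=[\theta^{-1}(q)]\in K_0(C)$. This is nonzero if $q\ne0$, and it depends only on the equivalence class of $q$ in $A'$. Apply Lemma 6 to $\theta^{-1}$ and the subordinates of a matrix unit $f\in A'$. We find that every nonempty clopen subset of $f^*f$ contains a nonempty clopen set $V$ such that, for some $\lambda\in H$,
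\[
\langle fqf^*\rangle=\lambda\langle q\rangle\quad\mbox{for all clopen }q\subseteq V .
\]
This property passes to adjoints and products, and so to all matrix units of $C'$.

Take a $(K,\delta)$-summand of $e$ of size $(a,b)$, with $\delta$ small. There are a nonempty clopen set $V\subseteq Y_Q$ and numbers $\lambda_i\in H$ such that
\begin{equation}
\langle f_{i1}qf_{1i}\rangle=\lambda_i\langle q\rangle\quad\mbox{for all $i$ and all clopen }q\subseteq V .
\end{equation}
In $A'\cap Q$ the idempotents $t_r$ and $t_s$ are similar to projections $\sum_{i\in I_r}f_{ii}$ and $\sum_{i\in I_s}f_{ii}$, where $|I_r|=a$ and $|I_s|=b$. By (4), $\alpha_r(V)$ and $\alpha_s(V)$ have the same class in $K_0(C)$. Hence
\[
\sum_{i\in I_r}\lambda_i=\sum_{i\in I_s}\lambda_i .
\]
It is therefore enough to show that $\lambda_i$ is constant on each of $I_r$ and $I_s$. We treat $I_s$. For $I_r$ one replaces $\Delta_e$ by $e\Delta_ee^*$.

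Let $\cM_0$ be the weak closure of $\Delta'$ in $\cM$, and let $E_0:\cM\to\cM_0$ be the trace preserving expectation. In the fibre at $y$, $E_0$ is the block diagonal compression for the partition of $[y]$ into $\Delta'$-orbits. These are the equivalence classes of the preorder on which $\pi_y(A')$ is supported, so the compression is multiplicative on the weak* closure of $\pi_y(A')$. Thus $\rho=E_0\pi$ is a homomorphism of $A^{**}$ into $\cM_0$, and $\rho(A)$ is weak* dense in $\cM_0$. By Lemma 4(ii), after conjugating $\rho$ by an invertible element of $\cM_0$, we may assume that
\[
\rho\gamma(\phi)=\sum_{i\in I_s}f_{ii}\Pi(\phi).
\]
Let $\cP$ be the weak* closure of $\rho(\Delta_e)$, and put
\[
h=\rho\gamma(V)\in\cP,\qquad \zeta=\sum_{i\in I_s}\lambda_if_{ii}\Pi(V)\in h\cM_0h .
\]

We first show that $\zeta$ commutes with $h\cP h$. Let $\cP_y$ be the weak* closure of $\rho_y(\Delta_e)$, where $\rho_y$ is the fibre of $\rho|A$. It is block diagonal and is similar to a von Neumann algebra, and each element of $\cP$ has its fibre in $\cP_y$ for almost every $y$. For $z\in[y]\cap V$ let $z_i$ be the image of $z$ under $f_{i1}$, and let $h^z$ be the projection onto the span of the $\delta_{z_i}$, $i\in I_s$. For almost every $y$, cutting by $\pi_y\theta(s)$, compressing and conjugating gives a weak* continuous homomorphism $\cN_y\to\cP_y$, with dense range, which sends $g^z$ to $h^z$. Since $g^z$ is minimal,
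\begin{equation}
h^z\cP_yh^z=\IC h^z .
\end{equation}
So for $x\in\cP_y$ and $z,w\in[y]\cap V$, the $b\times b$ matrix $h^zxh^w$ is zero or invertible.

Suppose that it is invertible. Let $v$ be a matrix unit of $C'$ carrying $w$ to $z$, with sufficiently small initial and final sets in $V$. If the $(i,k)$ entry of the matrix is nonzero, then $z_i$ and $w_k$ lie in one $\Delta'$-orbit, and so $f_{i1}vf_{1k}\in\Delta'$. By (5),
\[
\lambda_i\langle vv^*\rangle=\lambda_k\langle v^*v\rangle .
\]
Thus the positive number $\lambda_i/\lambda_k$ is the same for all nonzero entries. An invertible matrix has nonzero entries along some permutation, and multiplying along it shows that this number is $1$. Hence $\zeta$ commutes with $h\cP h$.

We next show that every element $x$ of $h\cM_0h$ which commutes with $h\cP h$ belongs to $\cP$. This assertion is unaffected by similarities in $\cM_0$, so in proving it we may suppose that $\rho$ is a $*$-homomorphism on $\Delta$ and that $h$ is a projection. For $c\in A$ the sums $\sum qcq$, over the minimal projections $q$ of $D_n$, converge in norm to an element of $D$. So the trace preserving expectation onto the relative commutant of $\rho(D)$ in $\cM_0$ maps the dense algebra $\rho(A)$ into $\rho(D)$. That is, the weak closure of $\rho(D)$ is maximal abelian in $\cM_0$. As $sD\subseteq\Delta_e$, the algebra $\cP$ contains its relative commutant in $\rho(s)\cM_0\rho(s)$. Choose partial isometries $v_1=h,v_2,\dots$ in $\cP h$ with orthogonal ranges summing to the central support of $h$ in $\cP$. Then $\sum v_nxv_n^*$ commutes with $\cP$, so lies in $\cP$, and its compression by $h$ is $x$.

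Therefore $\zeta\in\cP$. By (6), its fibre is scalar on the range of $h^z$ for almost every $y$ and all $z\in[y]\cap V$. This says that $\lambda_i$ is constant on $I_s$.
\end{mproof}

We can now prove necessity. Put $d=0$ if $S$ is empty. Let $(a,b)$ be an irreducible type, and write $a/b=a_0/b_0$ in lowest terms. By Lemmas 6 and 7, every prime factor of $a_0b_0$ lies in $S$. Hence $a_0\equiv b_0\equiv1$ modulo $d$, and $a-b\in d\ZZ$. The same is then true of every type, and $(**)$ gives
\[
[\theta(ee^*)]-[\theta(e^*e)]\in dK_0(C')
\]
for every matrix unit $e\in A$.

As $A_n$ generates $C_n$, the group $K_0(C)$ is the quotient of $K_0(D)$ by the relations $[ee^*]=[e^*e]$ for these matrix units. So there is a homomorphism
\[
K_0(C)/dK_0(C)\to K_0(C')/dK_0(C')
\]
which sends $[q]$ to $[\theta(q)]$ for each projection $q\in D$, and hence for each idempotent $q\in A$. It preserves $[1]$, and $\theta^{-1}$ supplies its inverse. If $d=0$ it is an order isomorphism of the $K_0$ groups, and $C\cong C'$ by [E]. \hfill$\Box$

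\section{Proof of Theorem 1: sufficiency}

An AF algebra is itself a limit algebra, so only (ii) needs proof. Fix a finite nonempty set $S_0$ of primes, and put
\[
d=\gcd\{p-1:p\in S_0\},\quad R=\ZZ[1/p:p\in S_0],\quad \Lambda=\{1\}\cup\{p^{\pm1}:p\in S_0\}.
\]
All positive units of $R$ are congruent to $1$ modulo $dR$.

\begin{lemma}
Let $L\ge2$ be an integer. For all large $n$, every integer $t\equiv n \pmod d$ with $2n\le t\le Ln$ is a sum $c_1+\dots+c_n$ in which $c_1=c_2=c_n=1$ and $c_{i+1}/c_i\in\Lambda$ for all $i$.
\end{lemma}

\begin{mproof}
Choose $n_0$ so that each multiple of $d$ from $n_0$ onwards is a sum of numbers $p-1$, $p\in S_0$. Fix $p\in S_0$ and $k$ with $p^k>2L$. Start with $n$ ones, and overwrite an interior stretch by
\[
p,\ p^2,\ \dots,\ p^k,\ p^k,\ \dots,\ p^k,\ \dots,\ p^2,\ p .
\]
Each further repetition of $p^k$ raises the sum by $p^k-1\ge 2L$. So at most $n/2$ repetitions bring the shortfall from $t$ into $[n_0,n_0+p^k)$. The shortfall is a multiple of $d$. It is removed by changing a bounded number of well separated ones into primes of $S_0$.
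\end{mproof}

An {\em $R$-diagram} for a unital AF algebra $C$ is a sequence of nonnegative matrices $B_n:R^{k_n}\to R^{k_{n+1}}$, $n\ge0$, with $k_0=1$ and with no zero rows or columns, whose ordered direct limit is $K_0(C)$, the image of $1\in R^{k_0}$ being $[1]$. Multiplying each $B_n$ by a positive unit of $R$ gives another $R$-diagram for $C$.

\begin{lemma}
Suppose that $C$ and $C'$ have $R$-diagrams $(B_n)$ and $(B'_n)$ such that, for each $n$, the matrices $B_n$ and $B'_n$ have the same size and the same zero entries, and are congruent modulo $dR$. Then $C$ and $C'$ are related.
\end{lemma}

\begin{mproof}
Let $U_R$ be the tensor product of the $M_{p^\infty}$, $p\in S_0$. For each $\lambda\in\Lambda$ we choose a pair of isomorphic limit algebras $L_\lambda\subseteq F_\lambda$ and $L'_\lambda\subseteq F'_\lambda$. For $\lambda=1$ both are the upper triangular $2\times2$ matrices over $U_R$. For $\lambda=p$ they are $\Gamma_p\otimes U_R$ and $\Gamma'_p\otimes U_R$, with the isomorphism (2). For $\lambda=1/p$ they are the adjoints of these, with the two corners interchanged.

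Each of these algebras is block upper triangular with respect to two projections $f_0,f_1$ in its masa. The envelopes are UHF, and their corners at $f_0$ and $f_1$ are isomorphic to $U_R$. We have $[f_1]=[f_0]$ in $K_0(F_\lambda)$, while $[f_1]=\lambda[f_0]$ in $K_0(F'_\lambda)$. The isomorphism restricts to $*$-isomorphisms of the diagonal corners. On the off-diagonal corner, by (1), it and its inverse have completely bounded norm at most $\mu=(\max S_0)^{1/2}$.

Let $G$ be a finite tree with at least one edge and with all degrees at most $3$. Suppose that its vertices are coloured $0$ and $1$ and have positive weights $w(x)$, and that each edge $\epsilon$ joins a vertex $x_0$ of colour $0$ to a vertex $x_1$ of colour $1$, with $\lambda(\epsilon)=w(x_1)/w(x_0)\in\Lambda$. For a vertex $x$, let $x(\epsilon)$ be the colour of the end of $\epsilon$ nearer to $x$. Put
\[
f_x=\bigotimes_\epsilon f_{x(\epsilon)},\qquad f=\sum_xf_x,
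\]
\[
A(G)=f\Big(\bigotimes_\epsilon L_{\lambda(\epsilon)}\Big)f,\qquad F(G)=f\Big(\bigotimes_\epsilon F_{\lambda(\epsilon)}\Big)f,
\]
and define $A'(G)\subseteq F'(G)$ in the same way. The $f_x$ are orthogonal, and $A(G)$ contains the tensor product masa of $F(G)$. The groups $K_0(F(G))$ and $K_0(F'(G))$ are free $R$-modules on any one $[f_x]$. In the first all the $[f_x]$ are equal, and in the second they are proportional to the weights.

We check that $A(G)$ generates $F(G)$; the argument for $A'(G)$ is the same. At the two ends of an edge $\epsilon$, the generated C*-algebra contains the whole tensor factor $F_{\lambda(\epsilon)}$. The off-diagonal corners of this factor contain finite families $(v_i)$ with $\sum v_iv_i^*=f_0$, and others with $\sum v_iv_i^*=f_1$. The maps $c\mapsto\sum v_icv_i^*$ carry the other tensor factors across $\epsilon$. Moving along the tree, we obtain every tensor factor of $f_xF(G)f_x$ for each $x$. So we obtain these corners, then the spaces $f_xF(G)f_y$ for adjacent $x,y$, and hence $F(G)$.

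The tensor product of the chosen isomorphisms restricts to an isomorphism $\theta_G:A(G)\to A'(G)$. If $x$ and $y$ are at distance at least $2$, then the path between them has an edge with $x(\epsilon)=1$ and $y(\epsilon)=0$, so that $f_xA(G)f_y=0$, and likewise for $A'(G)$. Now partition the edges into three matchings. Each element is the sum of a block diagonal part and three parts supported on the matchings, and the norm of each part is the largest norm of its blocks. On a diagonal block $\theta_G$ is a $*$-isomorphism. On the block of an edge it is the tensor product of a $*$-isomorphism with a single off-diagonal corner map. Therefore
\begin{equation}
\|\theta_G\|,\ \|\theta_G^{-1}\|\le1+3\mu ,
\end{equation}
independently of $G$.

For each $n$, multiply $B'_n$ by a unit of $R$ so that $B'_n\ge2B_n$ entrywise, and then multiply both matrices by a large power of $\prod_{p\in S_0}p$. In this way we arrange that all entries are integers and that the conclusion of Lemma 8 holds for each pair of corresponding nonzero entries.

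We construct trees $G_{n,k}$ for $n\ge1$ and $1\le k\le k_n$. Each has two marked vertices of weight $1$ and degree at most $2$, an entrance of colour $0$ and an exit of colour $1$. The tree $G_{1,k}$ is a path with $B_0(k,1)$ vertices, whose weights are given by Lemma 8 and sum to $B'_0(k,1)$. Its first two vertices are marked.

To form $G_{n+1,l}$, take $B_n(l,k)$ copies of $G_{n,k}$ for each $k$ in turn. Multiply the weights in the successive copies of $G_{n,k}$ by numbers $c_i$ from Lemma 8 with sum $B'_n(l,k)$. Join the exit of each copy in the whole list to the entrance of the next, and mark the first entrance and the last exit. The conditions on degrees, colours and weights persist.

If $G_0$ is one of the copies in $G=G_{n+1,l}$ and $\epsilon$ is an edge outside $G_0$, then $x(\epsilon)$ is the same for all $x\in G_0$. Tensoring with these projections $f_{x(\epsilon)}$ embeds $F(G_0)$ in $F(G)$ and sends $f_x$ to $f_x$. Summing over the copies gives unital embeddings
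\[
\bigoplus_kF(G_{n,k})\to\bigoplus_lF(G_{n+1,l}),
\]
and likewise for $F'$. They respect the subalgebras, the masas and their normalising matrix units, and they commute with the maps $\theta_G$. So the direct limits of the subalgebras are limit algebras $A$ and $A'$. (A chain of finite-dimensional algebras is obtained by taking, at level $n$, the $n$th finite stage of every tensor factor.) By (7), $A$ and $A'$ are isomorphic.

Use the marked vertices as generators for the $K_0$ groups. The unit classes at level $1$ are then $B_0$ and $B'_0$, and the connecting maps are $B_n$ and $B'_n$. By [E], the envelopes of $A$ and $A'$ are $C$ and $C'$.
\end{mproof}

Now let $C$ and $C'$ satisfy the condition in Theorem 1(ii). Choose a finite set $S_0\subseteq S$ which gives the same greatest common divisor $d$. Both $K_0$ groups are $R$-modules. So Bratteli diagrams for $C$ and $C'$ give $R$-diagrams $(B_n)$ and $(B'_n)$, with ranks $k_n$ and $k'_n$, and by simplicity we may take all entries to be strictly positive.

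After telescoping, the given isomorphism is induced by a commuting zig zag diagram of finite free $\ZZ/d\ZZ$-modules. Lift its maps to strictly positive matrices $X_n:R^{k_n}\to R^{k'_n}$ and $Z_n:R^{k'_n}\to R^{k_{n+1}}$, $n\ge1$. Modulo $d$ we have
\[
Z_nX_n\equiv B_n,\qquad X_{n+1}Z_n\equiv B'_n,\qquad X_1B_0\equiv B'_0 .
\]
Choose positive units $\varepsilon_n\in R$ so small that $B_n-\varepsilon_nZ_nX_n$ and $B'_n-d\varepsilon_nX_{n+1}Z_n$ are strictly positive. For $x\in R^{k_n}$ and $y\in R^{k'_n}$ define
\[
\begin{array}{ll}
i_n(x)=(x,\ \varepsilon_nX_nx), & o_n(x,y)=(B_n-\varepsilon_nZ_nX_n)x+Z_ny,\\[4pt]
o'_n(x,y)=dX_nx+y, & i'_n(y)=(\varepsilon_nZ_ny,\ (B'_n-d\varepsilon_nX_{n+1}Z_n)y).
\end{array}
\]
Then $o_ni_n=B_n$ and $o'_{n+1}i'_n=B'_n$. So the maps $i_{n+1}o_n$ and $i'_no'_n$, $n\ge2$, define two systems on the modules $R^{k_n}\oplus R^{k'_n}$, with limits $K_0(C)$ and $K_0(C')$. Both maps have strictly positive matrices, and both are congruent to $(x,y)\mapsto(Z_ny,B'_ny)$. The unit vectors $i_2B_1B_0$ and $i'_1B'_0$ are also strictly positive and congruent. Lemma 9 shows that $C$ and $C'$ are related, and the proof of Theorem 1 is complete. \hfill$\Box$

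\medskip
For the prime $2$ the congruence is vacuous, and simplicity can be dispensed with.

\begin{theorem}
Two unital AF algebras which absorb $M_{2^\infty}$ are related if and only if their ideal lattices are isomorphic.
\end{theorem}

\begin{mproof}
Necessity is Lemma 1. For the converse take $S_0=\{2\}$, so that $d=1$. Take Bratteli diagrams with vertex sets $V_n,V'_n$ and matrices $B_n,B'_n$ having no zero rows or columns. The compact elements of the ideal lattice of $C$ form the direct limit of the join semilattices of subsets of the $V_n$, and similarly for $C'$. So after telescoping there are relations $X_n\subseteq V_n\times V'_n$ and $Z_n\subseteq V'_n\times V_{n+1}$ whose successive composites are the supports of $B_n$ and $B'_n$.

Write each nonzero entry $B_n(w,v)$ as a sum of positive dyadic rationals $c(v,v',w)$, over the $v'$ with $(v,v')\in X_n$ and $(v',w)\in Z_n$. This factors $B_n$ through $R^{X_n}$, the first factor being $v\mapsto\sum_{v'}(v,v')$. Likewise write $B'_n(w',v')$ as a sum of positive dyadic rationals $c'(v',w,w')$, over the intermediate vertices $w$. This factors $B'_n$ through $R^{X_{n+1}}$, the second factor being $(w,w')\mapsto w'$.

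We obtain $R$-diagrams for $C$ and $C'$ on the vertex sets $X_n$, $n\ge2$, with strictly positive unit vectors. The entries from $(v,v')$ to $(w,w')$ are $c(v,v',w)$ and $c'(v',w,w')$ if $(v',w)\in Z_n$, and both are zero otherwise. Lemma 9 applies.
\end{mproof}

\noindent{\bf Remark 1.}
For UHF algebras with generalised integers $m\ne n$, Theorem 1 reads as follows. They are related if and only if some prime divides both $m$ and $n$ infinitely often, no prime factor of $d$ divides either of them infinitely often, and $\gcd(d,m)=\gcd(d,n)$.

\medskip
\noindent{\bf Remark 2.}
Let $A$ and $A'$ be isomorphic limit algebras with nonisomorphic simple envelopes. By [Pi] they are not isometrically isomorphic. Isometric automorphisms and approximately inner automorphisms of $A\oplus A'$ therefore fix both summands, while some automorphism interchanges them. So the equality of the algebraic and isometric outer automorphism groups, considered for alternation algebras in [P1, Remark 1], does not extend to all limit algebras.

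\medskip
\noindent{\bf Remark 3.}
We have not determined all the related pairs of nonsimple AF algebras. Outside the setting of Theorem 2, Lemma 1 gives a necessary condition and Lemma 9 a sufficient one.

\vspace{1cm}
\noindent{\bf References}
\medskip

[A] \quad W.B. Arveson, Analyticity in operator algebras, Amer. J. Math., 89 (1967), 578--642.

[DHK] \quad A.P. Donsig, T.D. Hudson and E.G. Katsoulis, Algebraic isomorphisms of limit algebras, Trans. Amer. Math. Soc., 353 (2001), 1169--1182.

[DP] \quad A.P. Donsig and D.R. Pitts, Coordinate systems and bounded isomorphisms, J. Operator Theory, 59 (2008), 359--416.

[E] \quad G.A. Elliott, On the classification of inductive limits of sequences of semisimple finite-dimensional algebras, J. Algebra, 38 (1976), 29--44.

[FM] \quad J. Feldman and C.C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras II, Trans. Amer. Math. Soc., 234 (1977), 325--359.

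[FK] \quad B. Fuglede and R.V. Kadison, Determinant theory in finite factors, Ann. of Math., 55 (1952), 520--530.

[G] \quad L.T. Gardner, On isomorphisms of C*-algebras, Amer. J. Math., 87 (1965), 384--396.

[J] \quad B.E. Johnson, Approximately multiplicative maps between Banach algebras, J. London Math. Soc., 37 (1988), 294--316.

[Jo] \quad V.F.R. Jones, Index for subfactors, Invent. Math., 72 (1983), 1--25.

[PP] \quad M. Pimsner and S. Popa, Entropy and index for subfactors, Ann. Sci. \'Ecole Norm. Sup., 19 (1986), 57--106.

[Pi] \quad D.R. Pitts, Norming algebras and automatic complete boundedness of isomorphisms of operator algebras, Proc. Amer. Math. Soc., 136 (2008), 1757--1768.

[P1] \quad S.C. Power, On the outer automorphism groups of triangular alternation limit algebras, J. Funct. Anal., 113 (1993), 462--471.

[P2] \quad S.C. Power, Limit Algebras: An Introduction to Subalgebras of C*-algebras, Pitman Research Notes in Mathematics, No. 278, Longman, 1992.

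[Pw] \quad R.T. Powers, An index theory for semigroups of $*$-endomorphisms of $B(H)$ and type II$_1$ factors, Canad. J. Math., 40 (1988), 86--114.

\end{document}
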